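\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\id{\mathrm{id}}
\def\supp{\operatorname{supp}}
\def\Sym{\operatorname{Sym}}
\def\dd{\mathrm{d}}
\def\cc{\mathrm{c}}
\def\pc{\mathrm{pc}}
\def\fc{\mathrm{fc}}
\def\KG{\mathrm{KG}}
\def\YM{\mathrm{YM}}
\def\Loc{\mathbf{Loc}}
\def\astdgAlg{\mathbf{dg}^{\ast}\mathbf{Alg}_{\bbC}}
\def\AAA{\mathfrak{A}}
\def\EEE{\mathfrak{E}}
\def\LLL{\mathfrak{L}}
\def\RRR{\mathfrak{R}}
\def\XXX{\mathfrak{X}}
\def\YYY{\mathfrak{Y}}
\def\CCR{\mathfrak{CCR}}
\def\oM{\overline{M}}
\def\sk{\vspace{1mm}}

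\title{A short proof that linear Yang-Mills theory\\ is a homotopy AQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Benini, Bruinsma and Schenkel that Klein-Gordon and linear Yang-Mills theory define homotopy algebraic quantum field theories (AQFTs) which, on each fixed spacetime, are independent of the choice of retarded/advanced trivializations. The main observation is that every such choice is a Poisson quasi-isomorphism into one and the same Poisson complex, whose definition involves no Green's operators. This removes all homotopies between trivializations and between Poisson structures from the argument. The time-slice axiom holds because the wave operator is both invertible and null-homotopic on a quotient complex. The method also gives independence on the category of all globally hyperbolic spacetimes, which the original paper left open.
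\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
An algebraic quantum field theory (AQFT) \cite{HK,BFV} assigns algebras of observables to spacetimes, subject to Einstein causality and the time-slice axiom. For a gauge theory one wants to keep the ghosts and antifields. The algebras then become differential graded, the time-slice axiom holds only up to quasi-isomorphism, and one speaks of a {\em homotopy AQFT}. Benini, Bruinsma and Schenkel \cite{BBS} constructed Klein-Gordon and linear Yang-Mills theory in this form. They choose contracting homotopies for the complexes of fields with past and with future compact support, called {\em retarded/advanced trivializations}, and quantize the Poisson structure defined by their difference. Their main result \cite[Theorem 6.19]{BBS} has two parts. The first is that both theories are homotopy AQFTs on the category $\Loc$ of globally hyperbolic spacetimes. The second is that the restriction of linear Yang-Mills theory to each slice category $\Loc/\oM$ is independent of the trivializations, up to natural weak equivalence.
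\sk

In \cite{BBS} the time-slice axiom is checked degree by degree. The homology of the linear observables is computed, and one then appeals to Poincar\'e duality, to homotopy invariance of de Rham cohomology and to the known time-slice property of gauge-invariant observables. The passage to the quantum theory rests on the homotopical analysis of enveloping algebras in \cite{BS}. Later work made this part more direct. Explicit quasi-inverses for Cauchy morphisms appear in \cite{BFS}. The paper \cite{BMS2} treats all free BV theories with a Green's witness \cite{BMS1}, using a quasi-inverse, two chain homotopies and the Moyal-Weyl product, and it contains the simplest proof of the first part that we know. For the second part the only proof that we know is the original one. It constructs successively a higher homotopy between two trivializations, a homotopy between their Poisson structures, a differential graded unital Lie $\ast$-algebra interpolating between the two Heisenberg algebras, and its enveloping algebra. The first of these steps was generalized in \cite{BMS1}.
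\sk

The aim of this paper is to give a simpler proof of the whole theorem. Our main point is that two trivializations need not be compared with each other at all. Consider triples $(v,u^+,u^-)$ of fields with compact, past compact and future compact support. They form a mapping cone $\XXX$, and pairing the entry $v$ of one triple with the difference $u^+-u^-$ of another defines a Poisson structure on $\XXX$ that involves no choices. For any trivializations $\Lambda^\pm$, the map
\begin{equation*}
v~\longmapsto~(v,\Lambda^+v,\Lambda^-v)
\end{equation*}
is a Poisson quasi-isomorphism into $\XXX$, and checking this amounts to reading the definition of $\Lambda^\pm$. This one map replaces all four steps above. Our second simplification concerns a Cauchy morphism $M\to N$. The wave operator is invertible and null-homotopic on the quotient of the linear observables on $N$ by those on $M$, so the quotient is acyclic. No homology has to be computed and no quasi-inverse has to be constructed.
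\sk

Several ingredients are taken from earlier work. The operator $W$ that makes the wave operator null-homotopic is the Green's witness of \cite{BMS1}, and it is implicit in \cite[Proposition 4.13]{BBS}. The two support arguments behind invertibility on the quotient are classical, see e.g.\ \cite[Section 4.5]{BGP} and \cite[Section 5.2]{FL}. Related mapping cones, as well as the antisymmetrization of a pairing, are used in \cite{BMS1} to study the retarded-minus-advanced map. Quantization is handled by the standard symbol map, which goes back to Chevalley \cite{Chevalley} for Clifford algebras and underlies the Moyal-Weyl description in \cite{BMS2}. We include proofs of all of these. The only results that we quote are the existence of Green's operators for wave operators and textbook facts from causality theory and homological algebra.
\sk

The paper is organized as follows. Section \ref{sec:prelim} fixes conventions and states the quoted facts. Section \ref{sec:Poisson} defines the two theories and their Poisson structures. Section \ref{sec:Quantization} shows that quantization preserves quasi-isomorphisms. Section \ref{sec:AQFT} contains the two arguments described above (Lemmas \ref{lem:timeslice} and \ref{lem:section}) and deduces the theorem of \cite{BBS}, stated here as Theorem \ref{theo:main}. Appendix \ref{app:Loc} is not needed for that theorem. It adapts the cone $\XXX$ to prove independence of the trivializations on all of $\Loc$ (Theorem \ref{theo:Loc}), which answers the uniqueness question in \cite[Remarks 6.11 and 6.21]{BBS}. We are not aware of an earlier answer.

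\section{\label{sec:prelim}Preliminaries}

\subsection{\label{subsec:Green}Green's operators}
The objects of $\Loc$ are the oriented and time-oriented globally hyperbolic Lorentzian manifolds of a fixed dimension $\geq 2$. A morphism $f:M\to N$ is an isometric embedding that preserves both orientations and has open and causally convex image. In particular, $f^{-1}(J_N^\pm(f(K)))=J_M^\pm(K)$ for $K\subseteq M$. We write $f^\ast$ for the pullback of forms and $f_\ast$ for the extension by zero of compactly supported forms.
\sk

We use the following facts from causality theory, see \cite[Section 1.3 and Appendix A.5]{BGP}. Let $K,K'\subseteq M$ be compact and let $\Sigma$ be a Cauchy surface. Then $J^\pm(K)$ is closed, and the sets $J^+(K)\cap J^-(K')$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact. The manifold $M$ is the disjoint union of $\Sigma$ and the open sets $I^\pm(\Sigma)$, and $J^\pm(\Sigma)=I^\pm(\Sigma)\cup\Sigma$. A closed set is {\em past/future compact} ($\pc/\fc$) if its intersection with $J^\mp(x)$ is compact for all $x\in M$. This is equivalent to being contained in $J^\pm(\Sigma)$ for some Cauchy surface $\Sigma$ \cite[Theorem 3.1]{Sanders}.
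\sk

Let $\langle v,u\rangle:=\int_M v\wedge\ast u$, let $\delta$ be the formal adjoint of $\dd$, and put $\square:=\delta\dd+\dd\delta$. For $m\geq 0$, the operator $P=\square-m^2$ is formally self-adjoint and commutes with $\dd$ and $\delta$. Our only analytic input is the following.

\begin{theo}[\cite{BGP}, {\cite[Section 3]{Bar}}]\label{theo:Green}
The map $P:\Omega^p_{\pc/\fc}(M)\to\Omega^p_{\pc/\fc}(M)$ is bijective, and its inverse $G^\pm$ satisfies $\supp G^\pm u\subseteq J^\pm(\supp u)$.
\end{theo}

Being inverse to $P$, the operators $G^\pm$ commute with $\dd$ and $\delta$. For compactly supported $v$ and $w$ we have $\langle G^\mp v,w\rangle=\langle G^\mp v,PG^\pm w\rangle=\langle v,G^\pm w\rangle$, so $G:=G^+-G^-$ is formally skew-adjoint. Finally, for a morphism $f:M\to N$ and a compact set $K\subseteq M$,
\begin{equation}\label{eqn:Gnatural}
f^\ast G^\pm_N u\,=\,G^\pm_M f^\ast u\qquad\text{whenever}\quad\supp u\subseteq J_N^\pm(f(K))\quad,
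\end{equation}
because the left-hand side is supported in $J_M^\pm(K)$ and $P$ maps it to $f^\ast u$.

\subsection{\label{subsec:Ch}Chain complexes}
Differentials have degree $-1$ and are denoted by $D$. Formulas are written for homogeneous elements, $|v|$ is the degree of $v$, and $[-,-]$ is the graded commutator. A {\em Poisson complex} $(V,\tau)$ is a real chain complex $V$ with a bilinear form $\tau$ that vanishes unless $|v|+|w|=0$ and that is {\em closed} and {\em antisymmetric}, i.e.\
\begin{equation}\label{eqn:Poisson}
\tau(Dv,w)+(-1)^{|v|}\,\tau(v,Dw)=0\quad,\qquad \tau(v,w)=-(-1)^{|v||w|}\,\tau(w,v)\quad.
\end{equation}
A {\em Poisson map} is a chain map that preserves these forms. Closedness says that $\tau:V\otimes V\to\bbR$ is a chain map. Since the Koszul flip of $V\otimes V$ is a chain map too, the {\em antisymmetrization}
\begin{equation}\label{eqn:asym}
\tfrac12\big(\beta(v,w)-(-1)^{|v||w|}\,\beta(w,v)\big)
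\end{equation}
of any closed form $\beta$ of degree $0$ is a Poisson structure.

\section{\label{sec:Poisson}Linear observables and Poisson structures}
This section sets up the objects that occur in the theorem, following \cite[Sections 4 and 6]{BBS}. We treat both theories together. For $M\in\Loc$, let $\EEE(M)$ be one of the complexes
\begin{subequations}\label{eqn:complexes}
\begin{align}
\EEE^\KG(M)\,&:=\,\Big(\overset{(0)}{\Omega^0(M)}\xleftarrow{~\square-m^2~}\overset{(1)}{\Omega^0(M)}\Big)\quad,\\
\EEE^\YM(M)\,&:=\,\Big(\overset{(-1)}{\Omega^0(M)}\xleftarrow{~-\delta~}\overset{(0)}{\Omega^1(M)}\xleftarrow{~\delta\dd~}\overset{(1)}{\Omega^1(M)}\xleftarrow{~-\dd~}\overset{(2)}{\Omega^0(M)}\Big)\quad,
\end{align}
\end{subequations}
with degrees shown in brackets. The complex of {\em linear observables} $\LLL(M)\subseteq\EEE(M)$ consists of the compactly supported forms, and $\LLL_{\pc/\fc}(M)\subseteq\EEE(M)$ of the forms with past/future compact support.
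\sk

For $v\in\LLL(M)$ and $u\in\EEE(M)$ with $|v|+|u|=1$, set
\begin{equation}\label{eqn:b}
b_M(v,u)\,:=\,\begin{cases}\phantom{-}\langle v,u\rangle&\text{if }|u|\leq 0~,\\ -\langle v,u\rangle&\text{if }|u|\geq 1~,\end{cases}
\end{equation}
and let $b_M$ vanish in all other degrees. (This is $\langle v,ju\rangle$ in the notation of \cite{BBS}.) We have
\begin{equation}\label{eqn:bproperties}
b_M(Dv,u)=(-1)^{|v|}\,b_M(v,Du)\quad,\qquad b_N(f_\ast v,u')=b_M(v,f^\ast u')\quad,
\end{equation}
for $f:M\to N$ and $u'\in\EEE(N)$. The second identity is clear. The first is integration by parts: for $|v|=0,1,2$ and $|u|=2-|v|$, both sides equal $\langle v,\dd u\rangle$, $-\langle v,Du\rangle$ and $-\langle v,\delta u\rangle$, respectively.

\begin{defi}\label{def:pair}
A {\em $\Loc$-natural compatible pair of retarded/advanced trivializations}, or {\em natural pair} for short, is a family of linear maps $\Lambda_M^\pm:\LLL_{\pc/\fc}(M)\to\LLL_{\pc/\fc}(M)$ of degree $1$, for $M\in\Loc$, such that
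\begin{itemize}
\item[(i)] $D\Lambda^\pm_M+\Lambda^\pm_M D=\id$;
\item[(ii)] $f^\ast\Lambda_N^\pm f_\ast v=\Lambda_M^\pm v$, for all $f:M\to N$ and $v\in\LLL(M)$;
\item[(iii)] the form $\tau_M(v,w):=b_M(v,\Lambda^+_Mw-\Lambda^-_Mw)$ on $\LLL(M)$ is antisymmetric.
\end{itemize}
\end{defi}

By (i), the map $\Lambda_M^+-\Lambda_M^-:\LLL(M)\to\EEE(M)$ anticommutes with $D$, so $\tau_M$ is closed by \eqref{eqn:bproperties}. By (ii) and \eqref{eqn:bproperties}, each $f_\ast$ preserves $\tau$. A natural pair thus defines a functor $(\LLL,\tau)$ from $\Loc$ to Poisson complexes.
\sk

To obtain a natural pair, define a differential operator $W$ of degree $1$ on $\EEE(M)$ by listing its non-zero components $W_n:\EEE(M)_n\to\EEE(M)_{n+1}$. For Klein-Gordon theory take $W_0=\id$, and for linear Yang-Mills theory take $W_{-1}=-\dd$, $W_0=\id$ and $W_1=-\delta$. One reads off from \eqref{eqn:complexes} that
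\begin{equation}\label{eqn:witness}
DW+WD\,=\,P
\end{equation}
in every degree, where $P=\square-m^2$ for Klein-Gordon theory and $P=\square$ for linear Yang-Mills theory.

\begin{propo}\label{propo:standard}
For both theories, $\Lambda^\pm:=WG^\pm$ is a natural pair. For Klein-Gordon theory it is the only one.
\end{propo}
\begin{proof}
Condition (i) follows from \eqref{eqn:witness} because $G^\pm$ commutes with $D$, and (ii) follows from \eqref{eqn:Gnatural}. For $\varphi,\varphi'$ of degree $0$ and, in the Yang-Mills case, $\alpha$ of degree $1$ and $\chi$ of degree $-1$, we find
\begin{equation}\label{eqn:tau}
\tau(\varphi,\varphi')=-\langle\varphi,G\varphi'\rangle\quad,\qquad
\tau(\alpha,\chi)=-\langle\alpha,G\dd\chi\rangle\quad,\qquad
\tau(\chi,\alpha)=\langle\dd\chi,G\alpha\rangle\quad.
\end{equation}
These are all components of $\tau$, so (iii) follows from skew-adjointness of $G$. For Klein-Gordon theory, (i) says that the single component of $\Lambda^\pm$ is inverse to $P$, which gives uniqueness.
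\end{proof}

\begin{rem}
We call $WG^\pm$ the {\em standard pair}. It is the pair of \cite[Propositions 4.12 and 4.13]{BBS}, and $\tau$ is the Poisson structure of \cite[Definition 4.8]{BBS}. The explicit formulas in Sections 4.1 and 4.2 of the October 2019 arXiv version of that paper show $\tau(\varphi,\varphi')$ with the opposite sign. We follow the definition. For linear Yang-Mills theory the relative signs in \eqref{eqn:tau} are forced by closedness, and an overall sign has no effect on the arguments below.
\end{rem}

\section{\label{sec:Quantization}Quantization}
Let $(V,\tau)$ be a Poisson complex and $V_\bbC$ its complexification. Its canonical commutation relations (CCR) algebra $\CCR(V,\tau)$ is the tensor algebra of $V_\bbC$ modulo the relations
\begin{equation}\label{eqn:CCR}
[v,w]\,=\,i\,\tau(v,w)\,1\qquad(v,w\in V)\quad,
\end{equation}
with the differential induced by $D$ and the involution determined by $v^\ast=v$. This defines a functor from Poisson complexes to the category $\astdgAlg$ of differential graded unital $\ast$-algebras. A morphism in $\astdgAlg$ is a {\em weak equivalence} if it is a quasi-isomorphism of the underlying complexes. We need a single property of this functor.

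\begin{propo}\label{propo:CCR}
The functor $\CCR$ sends Poisson quasi-isomorphisms to weak equivalences.
\end{propo}
\begin{proof}
Consider the graded symmetric algebra $\Sym V_\bbC$. For $v\in V$, let $\mu_v$ be left multiplication by $v$, and let $\iota_v$ be the derivation of degree $|v|$ with $\iota_v w=\tau(v,w)$ for $w\in V$. The Leibniz rule and \eqref{eqn:Poisson} give
\begin{equation*}
[\mu_v,\mu_w]=[\iota_v,\iota_w]=0~,\quad[\iota_v,\mu_w]=[\mu_v,\iota_w]=\tau(v,w)~,\quad[D,\mu_v]=\mu_{Dv}~,\quad[D,\iota_v]=\iota_{Dv}~,
\end{equation*}
where identities between derivations are checked on generators. Hence the operators $\widehat v:=\mu_v+\frac i2\iota_v$ satisfy \eqref{eqn:CCR} and $[D,\widehat v\,]=\widehat{Dv}$, so that
\begin{equation*}
\sigma\,:\,\CCR(V,\tau)\longrightarrow\Sym V_\bbC\quad,\qquad v_1\cdots v_n\longmapsto\widehat v_1\cdots\widehat v_n(1)
\end{equation*}
is a well-defined chain map. It is natural, because $\Sym(\phi)\,\widehat v=\widehat{\phi v}\,\Sym(\phi)$ for every Poisson map $\phi$.

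Choose a totally ordered homogeneous basis of $V$, and consider the ordered monomials in which no odd basis vector is repeated. They span $\CCR(V,\tau)$ by \eqref{eqn:CCR}, and they form a basis of $\Sym V_\bbC$. The map $\sigma$ sends each of them to the same monomial plus shorter ones. It therefore takes a spanning family to a basis and is an isomorphism.

It remains to see that each $\Sym^n$ preserves quasi-isomorphisms. This holds for $V_\bbC^{\otimes n}$ by the K\"unneth formula $H(V_\bbC^{\otimes n})\cong H(V_\bbC)^{\otimes n}$, and averaging over permutations makes $\Sym^nV_\bbC$ a natural direct summand of $V_\bbC^{\otimes n}$.
\end{proof}

\section{\label{sec:AQFT}Homotopy AQFT axioms and uniqueness}
For $\oM\in\Loc$, the objects of the slice category $\Loc/\oM$ are the morphisms $k:M\to\oM$. A morphism from $k$ to $k':M'\to\oM$ is a morphism $f:M\to M'$ with $k'f=k$. A functor $\AAA$ on $\Loc$ restricts to the functor $\AAA_{\oM}(k):=\AAA(M)$ on $\Loc/\oM$.

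\begin{defi}[{\cite[Definitions 6.1 and 6.14]{BBS}}]\label{def:hAQFT}
A {\em homotopy AQFT} on $\Loc$ (respectively, on $\oM$) is a functor $\AAA$ from $\Loc$ (respectively, $\Loc/\oM$) to $\astdgAlg$ with the following properties:
\begin{itemize}
\item[(i)] {\em Einstein causality:} If $f_1:M_1\to N$ and $f_2:M_2\to N$ have causally disjoint images, then the images of $\AAA(f_1)$ and $\AAA(f_2)$ graded commute.
\item[(ii)] {\em Time-slice:} If $f:M\to N$ is a Cauchy morphism, i.e.\ $f(M)$ contains a Cauchy surface of $N$, then $\AAA(f)$ is a weak equivalence.
\end{itemize}
A {\em natural weak equivalence} is a natural transformation whose components are weak equivalences.
\end{defi}

By Proposition \ref{propo:CCR}, both time-slice and uniqueness can be settled before quantization. We begin with time-slice.

\begin{lem}\label{lem:timeslice}
For every Cauchy morphism $f:M\to N$, the map $f_\ast:\LLL(M)\to\LLL(N)$ is a quasi-isomorphism.
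\end{lem}
\begin{proof}
Identify $M$ with $f(M)$ and $\LLL(M)$ with the subcomplex of $\LLL(N)$ of forms supported in $M$. We must show that $Q:=\LLL(N)/\LLL(M)$ is acyclic. The differential operators $W$ and $P$ descend to $Q$, so by \eqref{eqn:witness} the chain map $P:Q\to Q$ is zero on homology. It therefore suffices to show that it is bijective.

{\em Injectivity:} Let $v\in\LLL(N)$ with $K:=\supp Pv\subseteq M$. Then $v=G^\pm Pv$ is supported in $J_N^+(K)\cap J_N^-(K)$, which lies in $M$ by causal convexity.

{\em Surjectivity:} Let $\Sigma\subseteq M$ be a Cauchy surface of $N$. The open sets $I_N^-(\Sigma)$, $M$ and $I_N^+(\Sigma)$ cover $N$. By a partition of unity and time reversal, it suffices to find a preimage for the class of a form $v\in\LLL(N)$ supported in $I_N^-(\Sigma)$. Choose $\theta\in C_\cc^\infty(I_N^-(\Sigma)\cup M)$ equal to $1$ on the compact set $J_N^+(\supp v)\cap J_N^-(\Sigma)$, and put $w:=\theta\,G^+v\in\LLL(N)$. Then $Pw-v$ is supported in $I_N^-(\Sigma)\cup M$. It vanishes on the open set $I_N^-(\Sigma)$, where $w=G^+v$. Hence $Pw-v\in\LLL(M)$.
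\end{proof}

For uniqueness we introduce a Poisson complex that does not refer to any trivialization. Fix $\oM\in\Loc$. To an object $k:M\to\oM$ of $\Loc/\oM$ we assign
\begin{subequations}\label{eqn:X}
\begin{align}
\XXX(k)_n\,&:=\,\LLL(M)_n\oplus\LLL_\pc(\oM)_{n+1}\oplus\LLL_\fc(\oM)_{n+1}\quad,\\
D(v,u^+,u^-)\,&:=\,\big(Dv,\;k_\ast v-Du^+,\;k_\ast v-Du^-\big)\quad.
\end{align}
\end{subequations}
We have $D^2=0$ because $k_\ast$ is a chain map. For $x_a=(v_a,u_a^+,u_a^-)\in\XXX(k)$, $a=1,2$, set
\begin{equation}\label{eqn:beta}
\beta(x_1,x_2)\,:=\,b_{\oM}\big(k_\ast v_1,\,u_2^+-u_2^-\big)\quad.
\end{equation}
This form has degree $0$. It is closed, since the two terms $k_\ast v_2$ in $Dx_2$ cancel in the difference and \eqref{eqn:bproperties} gives
\begin{equation}\label{eqn:betaclosed}
\beta(Dx_1,x_2)\,=\,(-1)^{|x_1|}\,b_{\oM}\big(k_\ast v_1,\,Du_2^+-Du_2^-\big)\,=\,-(-1)^{|x_1|}\,\beta(x_1,Dx_2)\quad.
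\end{equation}
Let $\omega$ be its antisymmetrization \eqref{eqn:asym}. A morphism $f:k\to k'$ acts by $(v,u^+,u^-)\mapsto(f_\ast v,u^+,u^-)$, which preserves $D$ and $\beta$ because $k'_\ast f_\ast=k_\ast$. Thus $(\XXX,\omega)$ is a functor from $\Loc/\oM$ to Poisson complexes.

\begin{lem}\label{lem:section}
Let $\Lambda^\pm$ be any natural pair and $\tau$ its Poisson structure. Then
\begin{equation}\label{eqn:s}
s\,:\,(\LLL(M),\tau_M)\longrightarrow(\XXX(k),\omega)\quad,\qquad v\longmapsto\big(v,\,\Lambda^+_{\oM}k_\ast v,\,\Lambda^-_{\oM}k_\ast v\big)
\end{equation}
is a Poisson quasi-isomorphism, natural in $k\in\Loc/\oM$.
\end{lem}
\begin{proof}
Naturality follows from $k'_\ast f_\ast=k_\ast$. By Definition \ref{def:pair}~(i) we have $k_\ast v-D\Lambda_{\oM}^\pm k_\ast v=\Lambda_{\oM}^\pm k_\ast Dv$, so $s$ is a chain map. Next, $\beta(sv,sw)=\tau_{\oM}(k_\ast v,k_\ast w)=\tau_M(v,w)$. This is already antisymmetric, so it equals $\omega(sv,sw)$. Finally, $\XXX(k)$ is the direct sum of $s(\LLL(M))\cong\LLL(M)$ and the subcomplex of triples $(0,u^+,u^-)$. The latter is a shift of $\LLL_\pc(\oM)\oplus\LLL_\fc(\oM)$, which is acyclic by Definition \ref{def:pair}~(i).
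\end{proof}

The theorem of Benini, Bruinsma and Schenkel now follows.

\begin{theo}[{\cite[Theorem 6.19]{BBS}}]\label{theo:main}
Let $\AAA^\KG:=\CCR(\LLL^\KG,\tau^\KG)$ and $\AAA^\YM:=\CCR(\LLL^\YM,\tau^\YM)$ be the functors $\Loc\to\astdgAlg$ defined by the standard pairs.
\begin{itemize}
\item[a)] The standard pair is the only natural pair for Klein-Gordon theory, and $\AAA^\KG$ is a homotopy AQFT on $\Loc$.
\item[b)] $\AAA^\YM$ is a homotopy AQFT on $\Loc$, and $\AAA^\YM_{\oM}$ is a homotopy AQFT on $\oM$ for each $\oM\in\Loc$. Up to natural weak equivalence, $\AAA^\YM_{\oM}$ is independent of the natural pair: if $\widetilde\AAA^\YM:=\CCR(\LLL^\YM,\widetilde\tau)$ is defined by any other natural pair, then there are natural weak equivalences
\begin{equation}\label{eqn:zigzag}
\AAA^\YM_{\oM}~\overset{\sim}{\longrightarrow}~\CCR(\XXX,\omega)~\overset{\sim}{\longleftarrow}~\widetilde\AAA^\YM_{\oM}
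\end{equation}
of functors $\Loc/\oM\to\astdgAlg$.
\end{itemize}
\end{theo}
\begin{proof}
Uniqueness of the Klein-Gordon pair is part of Proposition \ref{propo:standard}. We check the axioms for both theories at once. If $v,w\in\LLL(N)$ have causally disjoint supports, then $\tau_N(v,w)=b_N(v,WGw)=0$, because $WGw$ is supported in $J_N^+(\supp w)\cup J_N^-(\supp w)$. By \eqref{eqn:CCR} such generators graded commute, and Einstein causality follows by the Leibniz rule for commutators. Time-slice follows from Lemma \ref{lem:timeslice} and Proposition \ref{propo:CCR}. Both axioms are inherited by the restriction to $\Loc/\oM$. To obtain \eqref{eqn:zigzag}, apply Lemma \ref{lem:section} to each of the two pairs and then use Proposition \ref{propo:CCR}.
\end{proof}

\begin{rem}
Lemma \ref{lem:section} uses only spacetimes and morphisms over $\oM$, so it applies equally to pairs that are defined and natural only on $\Loc/\oM$. As in \cite[Corollary 6.17]{BBS}, which is the uniqueness statement invoked in the original theorem, the zig-zag \eqref{eqn:zigzag} lies in the category of functors $\Loc/\oM\to\astdgAlg$. Theorem \ref{theo:Loc} shows that one can also take the middle term to be a homotopy AQFT.
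\end{rem}

\appendix

\section{\label{app:Loc}Uniqueness on \texorpdfstring{$\Loc$}{Loc}}
The ambient spacetime $\oM$ enters \eqref{eqn:X} only because a form with past or future compact support cannot be extended by zero. We can dispense with it by recording an extension of $u^\pm$ to every larger spacetime. Definition \ref{def:pair} does not require trivializations to propagate causally, so we first show that they do.

\begin{lem}\label{lem:support}
Every natural pair satisfies $\supp\Lambda_N^\pm v\subseteq J_N^\pm(\supp v)$, for all $N\in\Loc$ and $v\in\LLL(N)$.
\end{lem}
\begin{proof}
By time reversal it suffices to treat $u:=\Lambda_N^+v$. Let $x\notin J_N^+(\supp v)$. The open set $U:=N\setminus J_N^-(x)$ contains $\supp v$ and its own causal future. It is therefore causally convex and globally hyperbolic, and $U\subseteq N$ is a morphism in $\Loc$. By Definition \ref{def:pair}~(ii), $u|_U=\Lambda_U^+(v|_U)$ has past compact support in $U$.

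Choose a future directed timelike curve $c:[0,1]\to N$ with $c(0)=x$. Since $N$ has no closed causal curves, $c(t)$ lies in $U$, and hence in $J_U^-(c(1))$, for all $t>0$. The set $\supp(u|_U)\cap J_U^-(c(1))$ is compact and does not contain $x$, so it does not contain $c(t)$ for small $t>0$. Thus $u(c(t))=0$ for these $t$, and $u(x)=0$ by continuity. The claim follows because $J_N^+(\supp v)$ is closed.
\end{proof}

\begin{theo}\label{theo:Loc}
There is a homotopy AQFT $\CCR(\YYY,\omega)$ on $\Loc$, defined without a choice of trivializations, with the following property. For every natural pair, $\CCR(\LLL,\tau)$ is a homotopy AQFT on $\Loc$ and admits a natural weak equivalence to $\CCR(\YYY,\omega)$.
\end{theo}
\begin{proof}
For $M\in\Loc$, let $\RRR^\pm(M)$ be the complex of families $u=(u_f)$ of elements $u_f\in\EEE(N)$, indexed by all morphisms $f:M\to N$ out of $M$, such that
\begin{itemize}
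\item[(1)] $g^\ast u_{gf}=u_f$, for all $f:M\to N$ and $g:N\to N'$;
\item[(2)] there is a compact set $K\subseteq M$ with $\supp u_f\subseteq J_N^\pm(f(K))$ for all $f$.
\end{itemize}
(There is no size issue, as $\Loc$ is essentially small.) A morphism $h:M\to M'$ acts by $(h_\ast u)_{f'}:=u_{f'h}$, and $e(v):=(f_\ast v)_f$ defines natural chain maps $e:\LLL(M)\to\RRR^\pm(M)$. The operators $D$, $W$ and $G^\pm$ act on families componentwise. For $G^\pm$ this follows from Theorem \ref{theo:Green} and \eqref{eqn:Gnatural}. Hence $WG^\pm$ is a contracting homotopy of $\RRR^\pm(M)$.

In analogy with \eqref{eqn:X} and \eqref{eqn:beta}, define
\begin{align*}
\YYY(M)_n\,&:=\,\LLL(M)_n\oplus\RRR^+(M)_{n+1}\oplus\RRR^-(M)_{n+1}\quad,\\
D(v,u^+,u^-)\,&:=\,\big(Dv,\;e(v)-Du^+,\;e(v)-Du^-\big)\quad,\\
\beta_M(x_1,x_2)\,&:=\,b_M\big(v_1,\,(u_2^+-u_2^-)_{\id_M}\big)\quad.
\end{align*}
The calculation \eqref{eqn:betaclosed} shows that $\beta_M$ is closed. It is preserved by every $h:M\to M'$, because \eqref{eqn:bproperties} and (1) give $b_{M'}(h_\ast v,u_h)=b_M(v,h^\ast u_h)=b_M(v,u_{\id_M})$. Its antisymmetrization $\omega$ therefore makes $\YYY$ a functor from $\Loc$ to Poisson complexes.

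Given a natural pair, the families $(\Lambda_N^\pm f_\ast v)_f$ satisfy (1) by Definition \ref{def:pair}~(ii) and (2) by Lemma \ref{lem:support}. We obtain a map
\begin{equation*}
s\,:\,\LLL(M)\longrightarrow\YYY(M)\quad,\qquad v\longmapsto\big(v,\,(\Lambda_N^+f_\ast v)_f,\,(\Lambda_N^-f_\ast v)_f\big)\quad,
\end{equation*}
which is natural because $(f'h)_\ast=f'_\ast h_\ast$. It is a chain map by Definition \ref{def:pair}~(i), and it is a Poisson map because $\beta_M(sv,sw)=\tau_M(v,w)$. Its image is complementary to a shift of the acyclic complex $\RRR^+(M)\oplus\RRR^-(M)$, so it is a quasi-isomorphism. By Proposition \ref{propo:CCR}, $\CCR(s)$ is a natural weak equivalence.

It remains to check the axioms. Time-slice holds for $\CCR(\LLL,\tau)$ by Lemma \ref{lem:timeslice} and Proposition \ref{propo:CCR}, and it passes to $\CCR(\YYY,\omega)$ along $\CCR(s)$. If $f_1:M_1\to N$ and $f_2:M_2\to N$ have causally disjoint images and $x_a\in\YYY(M_a)$, then (2) gives
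\begin{equation*}
\beta_N(f_{1\ast}x_1,f_{2\ast}x_2)\,=\,b_N\big(f_{1\ast}v_1,\,(u_2^+-u_2^-)_{f_2}\big)\,=\,0\quad,
\end{equation*}
and likewise with $1$ and $2$ interchanged. So $\omega$ vanishes on such pairs, and so does its pullback $\tau$ along $s$. By \eqref{eqn:CCR}, both functors satisfy Einstein causality.
\end{proof}

\begin{thebibliography}{BMS24}

\bibitem[B\"ar15]{Bar}
C.~B\"ar,
``Green-hyperbolic operators on globally hyperbolic spacetimes,''
Commun.\ Math.\ Phys.\ {\bf 333}, 1585 (2015) [arXiv:1310.0738].

\bibitem[BGP07]{BGP}
C.~B\"ar, N.~Ginoux and F.~Pf\"affle,
{\it Wave equations on Lorentzian manifolds and quantization},
European Mathematical Society, Z\"urich (2007) [arXiv:0806.1036].

\bibitem[BBS20]{BBS}
M.~Benini, S.~Bruinsma and A.~Schenkel,
``Linear Yang-Mills theory as a homotopy AQFT,''
Commun.\ Math.\ Phys.\ {\bf 378}, 185 (2020) [arXiv:1906.00999].

\bibitem[BMS23]{BMS1}
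M.~Benini, G.~Musante and A.~Schenkel,
``Green hyperbolic complexes on Lorentzian manifolds,''
Commun.\ Math.\ Phys.\ {\bf 403}, 699 (2023) [arXiv:2207.04069].

\bibitem[BMS24]{BMS2}
M.~Benini, G.~Musante and A.~Schenkel,
``Quantization of Lorentzian free BV theories: factorization algebra vs algebraic quantum field theory,''
Lett.\ Math.\ Phys.\ {\bf 114}, 36 (2024) [arXiv:2212.02546].

\bibitem[BFS22]{BFS}
S.~Bruinsma, C.~J.~Fewster and A.~Schenkel,
``Relative Cauchy evolution for linear homotopy AQFTs,''
Commun.\ Math.\ Phys.\ {\bf 392}, 621 (2022) [arXiv:2108.10592].

\bibitem[BS19]{BS}
S.~Bruinsma and A.~Schenkel,
``Algebraic field theory operads and linear quantization,''
Lett.\ Math.\ Phys.\ {\bf 109}, 2531 (2019) [arXiv:1809.05319].

\bibitem[BFV03]{BFV}
R.~Brunetti, K.~Fredenhagen and R.~Verch,
``The generally covariant locality principle: A new paradigm for local quantum field theory,''
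Commun.\ Math.\ Phys.\ {\bf 237}, 31 (2003) [arXiv:math-ph/0112041].

\bibitem[Che54]{Chevalley}
C.~Chevalley,
{\it The algebraic theory of spinors},
Columbia University Press, New York (1954).

\bibitem[FL16]{FL}
C.~J.~Fewster and B.~Lang,
``Dynamical locality of the free Maxwell field,''
Ann.\ Henri Poincar\'e {\bf 17}, 401 (2016) [arXiv:1403.7083].

\bibitem[HK64]{HK}
R.~Haag and D.~Kastler,
``An algebraic approach to quantum field theory,''
J.\ Math.\ Phys.\ {\bf 5}, 848 (1964).

\bibitem[San13]{Sanders}
K.~Sanders,
``A note on spacelike and timelike compactness,''
Class.\ Quantum Grav.\ {\bf 30}, 115014 (2013) [arXiv:1211.2469].

\end{thebibliography}

\end{document}
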